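\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,centernot,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lr}{\longleftrightarrow}
\newcommand{\nlr}{\centernot\longleftrightarrow}

\title{Ginibre's inequality applied to the near-critical planar Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical Ising model on $\Z^2$ in a magnetic field $H\in(0,1]$. Camia, Jiang and Newman showed that its truncated two-point function is at least $cH^{2/15}\exp(-CH^{8/15}|x-y|)$ when $|x-y|\geq const.~H^{-8/15}$. We give a short proof, valid at all distances. Classical correlation inequalities allow the field to be switched off in a tube joining $x$ to $y$, at a cost controlled by the magnetization. What remains is a crossing estimate at zero field.
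\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}
In \cite{CJN20a}, Camia, Jiang and Newman proved that the mass (inverse correlation length) of the Ising model on $\Z^2$, at the critical inverse temperature $\beta_c$ and in a field $H$, is of order $H^{8/15}$ as $H\downarrow0$. Their lower bound for the mass has since been given shorter proofs \cite{KR22,JK25}. Their upper bound, obtained from transfer matrices and reflection positivity, is a statement about the decay rate only. In Theorem~1 of \cite{CJN20b} they strengthened it to a pointwise lower bound for the truncated two-point function, and they did so without reflection positivity.

The proof in \cite{CJN20b} takes place in FK percolation with a ghost vertex. It joins $x$ to $y$ by an open path, shields the path by a dual circuit, and shows that the cluster of $x$ is small enough to have a good chance of missing the ghost. This requires the Radon-Nikodym derivative of the FK measure in a field, near-critical crossing and one-arm estimates, exponential moments of cluster areas (also conditioned on a one-arm event), and a large deviation bound. As noted in \cite{JK25}, the near-critical crossing and one-arm estimates can now be obtained more quickly from \cite{DCM22}. In dimensions $d\geq4$, Panis \cite{Pan26} bounds the truncated two-point function from below at short distances and deduces an upper bound for the mass by supermultiplicativity, with a logarithmic loss.

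Here we prove Theorem~1 of \cite{CJN20b} with no FK measure in a field and no estimate of cluster areas. We do not use reflection positivity or a scaling limit either. The point is that, for every finite set $T$ containing $x$ and $y$,
\begin{equation}\label{eq:key}
\langle\sigma_x;\sigma_y\rangle_{1,H}\ \geq\ e^{-2H\mathcal{M}(H)|T|}\,\langle\sigma_x;\sigma_y\rangle^+_{T,0}.
\end{equation}
The left side is the full-plane truncated function in the field $H$, and $\mathcal M(H)$ is the magnetization. The truncated function on the right is taken in $T$ with plus boundary condition and \emph{zero} field. We take for $T$ a chain of boxes of side of order $H^{-8/15}$ leading from $x$ to $y$. Since $\mathcal M(H)=O(H^{1/15})$, the exponential in \eqref{eq:key} costs a constant factor per box. By critical RSW bounds so does the zero-field term, apart from two one-arm probabilities which produce the prefactor $H^{2/15}$.

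Our contribution is the reduction \eqref{eq:key}; the ingredients are known. Lemma~\ref{lem:gin} is a case of Ginibre's inequality \cite{Gin70}, proved with the duplicate variables familiar from \cite{Leb74,Per75}. Lemma~\ref{lem:mag} is the upper bound of Camia, Garban and Newman \cite{CGN14}, and we include a version of their argument. The shielded path in Proposition~\ref{prop:tube} is the construction of \cite{CJN20b}, which we need only at $H=0$.

\subsection{Main results}
For $a,h>0$, write $\langle\cdot\rangle_{a,h}$ for expectation in the infinite volume Ising model on $a\Z^2$ at $\beta_c$ with field $a^{15/8}h$. For any Ising measure, $\langle\sigma_x;\sigma_y\rangle$ denotes the covariance of $\sigma_x$ and $\sigma_y$. We write $|\cdot|$ for the Euclidean norm of a point and for the cardinality of a set.

\begin{theorem}\label{thm:main}
There are $C_1,C_2\in(0,\infty)$ such that, for all $H\in(0,1]$ and all distinct $x,y\in\Z^2$,
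\begin{equation}\label{eq:main1}
\langle\sigma_x;\sigma_y\rangle_{1,H}\geq C_1\max\big\{H^{2/15},|x-y|^{-1/4}\big\}\,e^{-C_2H^{8/15}|x-y|}.
\end{equation}
Equivalently, whenever $a^{15/8}h\leq1$ and $x,y\in a\Z^2$ are distinct,
\begin{equation}\label{eq:main2}
\langle\sigma_x;\sigma_y\rangle_{a,h}\geq C_1a^{1/4}\max\big\{h^{2/15},|x-y|^{-1/4}\big\}\,e^{-C_2h^{8/15}|x-y|}.
\end{equation}
\end{theorem}

Keeping the first term in each maximum gives Theorem~1 of \cite{CJN20b}, without its restriction on $|x-y|$. Let the mass $\tilde M(H)$ be the supremum of the $m$ for which $e^{m|x|}\langle\sigma_0;\sigma_x\rangle_{1,H}$ is bounded on $\Z^2$. Letting $|x-y|\to\infty$ in \eqref{eq:main1} yields:

\begin{corollary}
$\tilde M(H)\leq C_2H^{8/15}$ for every $H\in(0,1]$.
\end{corollary}

\section{Preliminary definitions and results}
This section fixes notation and lists the results that we quote. Until the last lines of the paper, the lattice is $\Z^2$.

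\subsection{Ising model and FK percolation}
Let $\|\cdot\|$ be the sup norm, $\Lambda_r(z):=\{v\in\Z^2:\|v-z\|\leq r\}$ and $\Lambda_r:=\Lambda_r(0)$. For a finite $V\subset\Z^2$, let $E(V)$ be the set of nearest neighbor edges with both ends in $V$, and let $\partial V$ be the set of vertices of $V$ having a neighbor outside $V$.

Given $\vec H\in[0,\infty)^V$, we denote by $\langle\cdot\rangle_{V,\vec H}$ the expectation for the probability measure
\[
\frac1{Z_{V,\vec H}}\exp\Big(\beta_c\sum_{\{u,v\}\in E(V)}\sigma_u\sigma_v+\sum_{v\in V}H_v\sigma_v\Big),\qquad\sigma\in\{-1,+1\}^V.
\]
Constant fields are written without the arrow. Conditioning on $\sigma\equiv+1$ on $\partial V$ gives $\langle\cdot\rangle^+_{V,\vec H}$; this is the same as sending the field on $\partial V$ to $+\infty$. For $H>0$, the measures $\langle\cdot\rangle_{\Lambda_N,H}$ converge as $N\to\infty$ to the translation invariant measure $\langle\cdot\rangle_{1,H}$. We put $\mathcal M(H):=\langle\sigma_0\rangle_{1,H}$.

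The critical FK measure $\PP^f_V$ with free boundary condition gives $\omega\in\{0,1\}^{E(V)}$ a probability proportional to $(e^{2\beta_c}-1)^{\#\text{open edges}}\,2^{\#\text{clusters}}$. For the wired measure $\PP^w_V$, all clusters meeting $\partial V$ are counted as one. Neither measure has an external field. The notation $X\lr Y$ means that a path of open edges joins $X$ to $Y$; such a path may not use the wiring.

\subsection{Basic properties}
The GHS inequality \cite{GHS70} says that covariances decrease when a nonnegative field is raised: for $x,y\in V$,
\begin{equation}\label{eq:GHS}
\langle\sigma_x;\sigma_y\rangle_{V,\vec H}\geq\langle\sigma_x;\sigma_y\rangle_{V,\vec H'}\quad\text{if }0\leq H_v\leq H'_v\text{ for all }v\in V.
\end{equation}

We use three textbook properties of FK measures \cite{Gri06}. The first is the FKG inequality. The second is \emph{comparison of boundary conditions}: if $U\subseteq V$, then under $\PP^f_V$ or $\PP^w_V$ the conditional law of the edges in $E(U)$, given all other edges, lies stochastically between $\PP^f_U$ and $\PP^w_U$. The third is the Edwards-Sokal coupling, which gives
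\begin{gather}
\langle\sigma_x;\sigma_y\rangle_{V,0}=\PP^f_V(x\lr y),\qquad\langle\sigma_x\rangle^+_{V,0}=\PP^w_V(x\lr\partial V),\label{eq:ES}\\
\langle\sigma_x\sigma_y\rangle^+_{V,0}=\PP^w_V(x\lr y,\ x\nlr\partial V)+\PP^w_V(x\lr\partial V,\ y\lr\partial V).\nonumber
\end{gather}
By FKG the last term is at least $\langle\sigma_x\rangle^+_{V,0}\langle\sigma_y\rangle^+_{V,0}$, so
\begin{equation}\label{eq:trunc}
\langle\sigma_x;\sigma_y\rangle^+_{V,0}\geq\PP^w_V(x\lr y,\ x\nlr\partial V).
\end{equation}

Finally, we quote the zero-field estimates of Duminil-Copin, Hongler and Nolin (Theorem~1, Lemma~5.4 and Proposition~5.5 of \cite{DCHN11}). There are $\delta\in(0,1)$ and $C_3\geq1$ with the following properties.
\begin{itemize}
\item (RSW) In any lattice rectangle whose side lengths have ratio at most $10$, and for any boundary condition, the probability of an open crossing between two given opposite sides lies in $[\delta,1-\delta]$.
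\item For all integers $r\geq1$, and all finite $V$ containing $0$ and $z\neq0$,
\begin{gather}
\delta r^{-1/8}\leq\PP^f_{\Lambda_r}(0\lr\partial\Lambda_r)\leq\PP^w_{\Lambda_r}(0\lr\partial\Lambda_r)\leq C_3r^{-1/8},\label{eq:arm}\\
\PP^f_V(0\lr z)\leq C_3\|z\|^{-1/4}.\label{eq:two}
\end{gather}
\end{itemize}

\section{Removing the external field}

\subsection{A comparison inequality}
Inequality \eqref{eq:GHS} is reversed when the covariance is multiplied by the square of the partition function.

\begin{lemma}[\cite{Gin70}]\label{lem:gin}
For $x,y\in V$, the function $\vec H\mapsto Z_{V,\vec H}^2\,\langle\sigma_x;\sigma_y\rangle_{V,\vec H}$ on $[0,\infty)^V$ is nonnegative and nondecreasing in each coordinate.
\end{lemma}

\begin{proof}
For two configurations $\sigma,\sigma'$, put $s=(\sigma+\sigma')/2$ and $d=(\sigma-\sigma')/2$. Then
\[
Z_{V,\vec H}^2\,\langle\sigma_x;\sigma_y\rangle_{V,\vec H}
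=2\sum_{\sigma,\sigma'}d_xd_y\exp\Big(2\beta_c\sum_{\{u,v\}\in E(V)}(s_us_v+d_ud_v)+2\sum_{v\in V}H_vs_v\Big).
\]
Expand the exponential. The sum over $\sigma,\sigma'$ of any monomial in $s$ and $d$ is a product of single-site sums of $s_v^jd_v^k$ over $(s_v,d_v)\in\{(\pm1,0),(0,\pm1)\}$. Such a sum vanishes if $j$ or $k$ is odd, and is nonnegative otherwise. Hence the function is a power series in $\vec H$ with nonnegative coefficients.
\end{proof}

\begin{proposition}\label{prop:key}
Inequality \eqref{eq:key} holds for all $H>0$, all finite $T\subset\Z^2$ and all $x,y\in T$.
\end{proposition}

\begin{proof}
Take $V=\Lambda_N\supseteq T$, and let $\vec H$ be $0$ on $T$ and $H$ on $V\setminus T$. By Lemma~\ref{lem:gin},
\[
\langle\sigma_x;\sigma_y\rangle_{V,H}\geq\big(Z_{V,\vec H}/Z_{V,H}\big)^2\,\langle\sigma_x;\sigma_y\rangle_{V,\vec H}.
\]
By Jensen's inequality,
\[
Z_{V,\vec H}/Z_{V,H}=\Big\langle\exp\Big(-H\sum_{v\in T}\sigma_v\Big)\Big\rangle_{V,H}\geq\exp\Big(-H\sum_{v\in T}\langle\sigma_v\rangle_{V,H}\Big).
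\]
Raising $\vec H$ to $+\infty$ on $\partial T$, we get from \eqref{eq:GHS} and the Markov property that
\[
\langle\sigma_x;\sigma_y\rangle_{V,\vec H}\geq\langle\sigma_x;\sigma_y\rangle^+_{T,0}.
\]
Combine the three displays and let $N\to\infty$.
\end{proof}

\begin{remark}
The same proof gives \eqref{eq:key} on $\Z^d$, for every $d$ and at every temperature.
\end{remark}

\subsection{The magnetization}
The next lemma controls the exponent in \eqref{eq:key}.

\begin{lemma}[\cite{CGN14}]\label{lem:mag}
There is $C_4<\infty$ such that $\mathcal M(H)\leq C_4H^{1/15}$ for all $H\in(0,1]$.
\end{lemma}

\begin{proof}
Let $r=\lfloor H^{-8/15}\rfloor\geq H^{-8/15}/2$. For $t\geq0$, \eqref{eq:GHS}, \eqref{eq:ES} and \eqref{eq:two} give
\[
\frac{d}{dt}\langle\sigma_0\rangle^+_{\Lambda_r,t}=\sum_{z\in\Lambda_r}\langle\sigma_0;\sigma_z\rangle^+_{\Lambda_r,t}\leq\sum_{z\in\Lambda_r}\langle\sigma_0;\sigma_z\rangle_{\Lambda_r,0}\leq9C_3r^{7/4}.
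\]
Also $\langle\sigma_0\rangle^+_{\Lambda_r,0}\leq C_3r^{-1/8}$, by \eqref{eq:ES} and \eqref{eq:arm}. Since a plus boundary condition increases the magnetization,
\[
\mathcal M(H)\leq\langle\sigma_0\rangle^+_{\Lambda_r,H}\leq C_3r^{-1/8}+9C_3Hr^{7/4}\leq11C_3H^{1/15}.\qedhere
\]
\end{proof}

\section{A lower bound for the truncated two-point function}
We first estimate the zero-field term in \eqref{eq:key} for a chain of boxes, and then prove Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:tube}
There is $C_5\in(0,\infty)$ with the following property. If $n,L\geq1$ are integers and $x,y\in\Z^2$ satisfy $\|x-y\|\leq nL$, then some set $T$ containing $x$ and $y$ satisfies
\[
|T|\leq242\,nL^2\qquad\text{and}\qquad\langle\sigma_x;\sigma_y\rangle^+_{T,0}\geq L^{-1/4}e^{-C_5n}.
\]
\end{proposition}

\begin{proof}
Choose $x=z_0,z_1,\dots,z_n=y$ in $\Z^2$ with $\|z_i-z_{i-1}\|\leq L$, and set
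\[
S:=\bigcup_{i=0}^n\Lambda_{4L}(z_i),\qquad T:=\bigcup_{i=0}^n\Lambda_{5L}(z_i).
\]
Then $|T|\leq(n+1)(11L)^2\leq242\,nL^2$. For $0\leq i\leq n$, define
\begin{align*}
A_i&:=\begin{cases}\{z_i\lr\partial\Lambda_{4L}(z_i)\},&i\in\{0,n\},\\
\{\Lambda_L(z_i)\lr\partial\Lambda_{4L}(z_i)\},&0<i<n,\end{cases}\\
O_i&:=\{\text{an open circuit in }\{v:2L\leq\|v-z_i\|\leq3L\}\text{ surrounds }z_i\},\\
B_i&:=\{\Lambda_{4L}(z_i)\nlr\partial\Lambda_{5L}(z_i)\}.
\end{align*}
For $0<i<n$, the event $A_i$ occurs if $z_i+[0,4L]\times[0,L]$ is crossed the long way. The event $O_i$ occurs if the four $6L\times L$ rectangles forming its annulus are crossed the long way. The event $B_i$ occurs if none of the four $10L\times L$ rectangles forming its annulus is crossed the short way. So RSW, FKG and comparison of boundary conditions give
\begin{equation}\label{eq:pieces}
\PP^f_S(A_i)\geq\delta\quad(0<i<n),\qquad\PP^f_S(O_i)\geq\delta^4,\qquad\PP^w_T(B_i)\geq\delta^4,
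\end{equation}
while \eqref{eq:arm} gives $\PP^f_S(A_i)\geq\delta(4L)^{-1/8}$ for $i\in\{0,n\}$.

Let $A:=\bigcap_i(A_i\cap O_i)$, an increasing event determined by $E(S)$. For $1\leq i\leq n$, the paths realizing $A_{i-1}$ and $A_i$ both start within sup distance $2L$ of $z_i$ and end at sup distance at least $3L$ from it. Both therefore meet the circuit of $O_i$. It follows that $x\lr y$ on $A$.

Let $B:=\{S\nlr\partial T\}$. Every vertex of $\partial T$ is at sup distance at least $5L$ from every $z_i$, so $B\supseteq\bigcap_iB_i$. Moreover, $B$ is determined by the edges outside $E(S)$, because a path from $S$ to $\partial T$ uses no edge of $E(S)$ after its last visit to $S$. Hence $\PP^w_T(A\mid B)\geq\PP^f_S(A)$ by comparison of boundary conditions.

On $A\cap B$ we have $x\lr y$ and $x\nlr\partial T$. By \eqref{eq:trunc}, FKG and the bounds above,
\[
\langle\sigma_x;\sigma_y\rangle^+_{T,0}\geq\PP^f_S(A)\,\PP^w_T(B)\geq\prod_{i=0}^n\PP^f_S(A_i)\,\PP^f_S(O_i)\,\PP^w_T(B_i)\geq\delta^{9(n+1)}(4L)^{-1/4}.
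\]
This proves the proposition with $e^{-C_5}=\delta^{18}/2$.
\end{proof}

It remains to choose the size of the boxes.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $H\in(0,1]$ and let $x,y\in\Z^2$ be distinct. Put
\[
\ell:=\min\{H^{-8/15},|x-y|\}\geq1,\qquad L:=\lfloor\ell\rfloor\geq\ell/2,\qquad n:=\lceil|x-y|/L\rceil,
\]
so that $n\leq1+2|x-y|/\ell\leq3+2H^{8/15}|x-y|$. Take $T$ from Proposition~\ref{prop:tube}. By Lemma~\ref{lem:mag} and $L\leq H^{-8/15}$,
\[
2H\mathcal M(H)|T|\leq484\,C_4H^{16/15}L^2n\leq484\,C_4n.
\]
With $K:=484\,C_4+C_5$, Propositions~\ref{prop:key} and~\ref{prop:tube} now give
\[
\langle\sigma_x;\sigma_y\rangle_{1,H}\geq L^{-1/4}e^{-Kn}\geq e^{-3K}\,\ell^{-1/4}\,e^{-2KH^{8/15}|x-y|}.
\]
Since $\ell^{-1/4}=\max\{H^{2/15},|x-y|^{-1/4}\}$, this is \eqref{eq:main1} with $C_1=e^{-3K}$ and $C_2=2K$. For $x,y\in a\Z^2$, applying \eqref{eq:main1} to $x/a$ and $y/a$ with $H=a^{15/8}h$ gives \eqref{eq:main2}.
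\end{proof}

\end{document}
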